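\documentclass[11pt,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\s}{\mathbf{s}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DT}{\mathrm{DT}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{The Weyl group of a cluster Poisson variety}
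\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The affinization $V$ of an $\X$-cluster variety is a family of log symplectic varieties over a torus. We consider skew-symmetric primitive seeds, of arbitrary rank, whose Donaldson-Thomas transformation is cluster. We prove that every automorphism of the variety $V$ which is the identity on one fiber is a cluster transformation. These automorphisms form the Weyl group of a finite root system, whose roots are the differences of twin vertices in the mutation class. We show that all fibers have symplectic singularities, that every exceptional crepant divisor comes from a pair of twins, and that a fiber is terminal exactly when no root is trivial on its period point. As a consequence, two such cluster structures on $V$ are equivalent as soon as they have a torus in common on a single fiber.
\end{abstract}

\maketitle

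\section{Introduction}

\subsection{Background.}

A cluster variety is a log Calabi-Yau variety with an atlas of algebraic tori related by mutations \cite{FG09,GHK15}. Its positive structure, its quantization and its theta basis \cite{GHKK18} are all constructed from the atlas. It therefore matters whether a given symmetry of the variety preserves the atlas, and whether the atlas is determined by the variety. For the theta basis, Keel and Yu \cite{KY23} gave an intrinsic construction in the smooth affine case. The atlas itself is not intrinsic: Zhou \cite{Z20} found a variety with two non-equivalent cluster structures.

Among the most common symmetries are actions of Weyl groups. They have been realized by mutations for moduli spaces of local systems \cite{GS18,GS19}, for geometric $R$-matrices \cite{ILP19}, and for several families of quivers built from oriented cycles \cite{IIO21,MOT23,Ch26}. In \cite{Z19}, Zhou treats the universal families of positive non-acyclic Looijenga pairs. There the Weyl group has type $\mathbf{D}_n$ or $\mathbf{E}_n$ and acts by cluster transformations, and one of its elements is used to show that the \emph{Donaldson-Thomas transformation} $\DT$ is cluster. On a folded subfamily the same element is no longer cluster, and it exchanges two non-equivalent atlases.

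In these works the reflections are given by explicit sequences of mutations, adapted to the quiver at hand. In this paper we define the Weyl group of a cluster variety without reference to its atlas. We then determine it, and prove that it preserves the atlas, for all primitive quivers whose $\DT$ is cluster.

\subsection{Families of log symplectic varieties.}

Let $\s=(e_i)_{i\in I}$ be a skew-symmetric seed without frozen indices in a lattice $N$, and let $K\subset N$ be the kernel of the skew form. We call $\s$ \emph{primitive} if the entries of each row of its exchange matrix have greatest common divisor $1$. This holds, for example, if each vertex of the quiver is joined to some vertex by exactly one arrow. Put
\[
V=\Spec\Gamma(\X_{\s},\mathcal{O}).
\]
The Casimir functions define a morphism $V\to T_{K^*}=\Hom(K,\CC^*)$. We write $V_\phi$ for the fiber over a \emph{period point} $\phi$, and $e$ for the identity of $T_{K^*}$. When the exchange matrix has rank $2$, the fibers are log Calabi-Yau surfaces \cite[\S5]{GHK15}. In general they are log symplectic, of dimension equal to the rank.

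For surfaces, the reflection in a root acts trivially on the affine surface in which the corresponding $(-2)$-curve has been contracted. This suggests considering the group
\[
G_\phi=\{\gamma\in\Aut(V)\mid \gamma\text{ is the identity on }V_\phi\}.
\]
Here $\Aut(V)$ consists of all automorphisms of the algebraic variety $V$. They are not required to preserve the Poisson bracket or any other structure.

On the combinatorial side, two distinct indices $j,k$ of a seed are \emph{twins} if $e_j-e_k\in K$, that is, if the corresponding rows of the exchange matrix are equal. Let $\Phi\subset K$ be the set of all differences of twins, taken over all seeds mutation equivalent to $\s$, and let
\[
\Phi_\phi=\{\alpha\in\Phi\mid\phi(\alpha)=1\}.
\]
Exchanging two twins with difference $\alpha$ is a cluster transformation, which we denote by $r_\alpha$.

\subsection{Main results.}

In the following theorems we assume that $\s$ is primitive and that its $\DT$ is cluster, that is, the quiver has a green-to-red sequence.

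\begin{thm}\label{thm:A}
(Theorem \ref{thm:weyl}) The set $\Phi$ is a finite root system. For every $\phi$, the group $G_\phi$ is generated by the $r_\alpha$ with $\alpha\in\Phi_\phi$, and it acts faithfully on $K$ as the Weyl group of $\Phi_\phi$. In particular, every automorphism of $V$ which is the identity on one fiber is a cluster transformation.
\end{thm}

We call $W=G_e$ the \emph{Weyl group} of $V$. In \cite{GS18,Z19} the cluster nature of the Weyl group is used to prove that $\DT$ is cluster. Theorem \ref{thm:A} gives the opposite implication in general. Its hypothesis on $\DT$ cannot be removed (Example \ref{ex:sharp}).

The roots of a Looijenga pair are defined by the $(-2)$-curves on its deformations \cite{GHK12}. The next theorem says that $\Phi$ has the corresponding meaning in every dimension. Two twins with difference in $\Phi_\phi$ determine a divisor over $V_\phi$, which we call a \emph{twin divisor} (Definition \ref{def:twin}).

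\begin{thm}\label{thm:B}
(Proposition \ref{prop:sympl}, Theorem \ref{thm:crepant}) The morphism $V\to T_{K^*}$ is flat, and each fiber is a normal variety with symplectic singularities. The exceptional crepant divisors over $V_\phi$ are exactly the twin divisors. Hence $V_\phi$ is terminal if and only if $\Phi_\phi$ is empty.
\end{thm}

For earlier work on singularities, see \cite{BMRS15} for locally acyclic cluster algebras and \cite[\S8]{GHKK18} for general coefficients. Theorem \ref{thm:B} concerns all fibers, and the special ones are where the roots appear.

Our last result concerns the dependence on the atlas.

\begin{thm}\label{thm:C}
(Theorem \ref{thm:structures}) Let $\s$ and $\s'$ be primitive seeds with cluster $\DT$, and let $\gamma:V_{\s}\to V_{\s'}$ be an isomorphism of varieties. Suppose that, on a single fiber, $\gamma$ identifies a cluster torus of $\s$ with a cluster torus of $\s'$. Then $\gamma$ identifies the two cluster atlases.
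\end{thm}

So the Weyl group mechanism of \cite{Z19} produces no new cluster structures in this setting. We do not prove that the cluster structure on $V$ is unique: our methods say nothing about two structures that have no torus in common on any fiber.

The model for these statements is Namikawa's theory of Poisson deformations of conical symplectic varieties, in which the movable cone is a fundamental domain for a Weyl group \cite{Na10,Na15,BPW16}. Our proofs do not use that theory. We work with the upper cluster algebra with principal coefficients, viewed as a Cox ring as in \cite{GHK15}. To each crepant divisor $v$ over a fiber we attach the polytope $P_v$ of its nonnegative extensions to this ring. This is a valuative form of variation of GIT; compare \cite{BC20}. Hamiltonian flows show that the vertices of $P_v$ are integral. Green-to-red sequences for subquivers then show that $P_v$ is a point unless $v$ is a twin divisor. Finally, the edges of $P_v$ are parallel to roots, and this allows us to reduce any element of $G_\phi$ to a permutation of twins.

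\section{Preliminaries of cluster varieties}

We work over $\CC$ and write $[a]_+=\max(a,0)$. We often use the following standard fact. If $S$ is a torus with invariant volume form $\Omega_S$, and $v$ is a divisorial valuation of its function field, then $\ord_v\Omega_S\geq-1$, with equality exactly when $v$ is monomial on $S$.

\subsection{Seeds and mutations.}

Let $I=\{1,\dots,n\}$, let $N$ be a lattice with basis $\s=(e_i)_{i\in I}$ and an integral skew-symmetric form $\{\cdot,\cdot\}$, and let $M$ be its dual. Put
\[
\epsilon_{ij}=\{e_i,e_j\},\qquad w_i=\{\cdot,e_i\}\in M,\qquad y_i=z^{e_i},\qquad T=\Spec\CC[N].
\]
Let $L$ be the function field of $T$. The seed is primitive when every $w_i$ is primitive. In that case the image of $e_i$ in $N/K$ is also primitive.

The mutated seed $\mu_k(\s)$ has basis $e_k'=-e_k$ and $e_i'=e_i+[\epsilon_{ik}]_+e_k$ for $i\neq k$. Its torus has the characters
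\begin{equation}\label{eq:mut}
z'^{\,m}=z^m(1+y_k)^{-\langle w_k,m\rangle}\in L .
\end{equation}
Mutating twice at $k$ returns the same functions $y_i$. From now on, a \emph{seed} means a seed obtained from $\s$ by mutations, and we use the same letters for the data of any seed. Each $e'_i$ is either $\pm e_i$ or the image of $e_i$ under the isometry $m\mapsto m+\langle w_k,m\rangle e_k$, so primitivity is preserved. The functions $z^\kappa$ for $\kappa\in K$ do not depend on the seed. Neither do the Poisson bracket $\{z^m,z^{m'}\}=\{m,m'\}z^{m+m'}$ and, up to sign, the invariant volume form $\Omega$.

The ring $R=\Gamma(\X_\s,\mathcal O)$ is the intersection in $L$ of the coordinate rings of the tori of all seeds, and $V=\Spec R$. A \emph{cluster transformation} is an automorphism that sends the $y_i$ to the coordinates of a seed having the same exchange matrix after relabelling.

Fix $k$. Write $F\in\CC[N]$ as $\sum_l F_{(l)}$, where $F_{(l)}$ collects the monomials $z^m$ with $\langle w_k,m\rangle=l$. For $a\in\ZZ$ define a valuation of $L$ by
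\begin{equation}\label{eq:D}
D_k^a(F)=\min_l\bigl(al+\ord_{1+y_k}F_{(l)}\bigr).
\end{equation}
Thus $D_k^0$ is the divisor $\{1+y_k=0\}$ of $T$. By \eqref{eq:mut}, the valuation $D_k^a$ of a seed is the valuation $D_k^{1-a}$ of its mutation at $k$. We write $E_k=D_k^1$.

Let $T_\phi$ be the fiber of $T$ over $\phi\in T_{K^*}$. Since $y_k$ is not constant on $T_\phi$, mutations restrict to birational maps between the fibers, which therefore have a common function field $L_\phi$. The function $1+y_k$ remains irreducible on $T_\phi$, so \eqref{eq:D} also defines valuations $D_k^a$ of $L_\phi$. The bracket is nondegenerate on $T_\phi$. We denote the symplectic form by $\omega_\phi$ and its top power by $\Omega_\phi$.

\subsection{The Cox ring.}\label{sub:cox}

Introduce variables $x_1,\dots,x_n$. For $a\in M$ put $a_k=\langle a,e_k\rangle$ and $x^a=\prod x_k^{a_k}$. Define the $M$-graded ring
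\[
\cU=\bigoplus_{a\in M}\bigl\{x^aF\mid F\in\CC[N],\ E_k(F)\geq-a_k\text{ for all }k\bigr\}.
\]
It contains the units $u^m=z^m\prod_jx_j^{-\langle w_j,m\rangle}$ for $m\in N$. The ring $\cU$ is the intersection of the Laurent rings of the cluster $(x_i)$ and of its $n$ neighbors, with invertible principal coefficients $u^{e_i}$. By \cite[Corollary 1.9]{BFZ05} it is the upper cluster algebra. The grading is by $\mathbf g$-vectors, the $y_i$ are the variables $\hat y_i$ of \cite{FZ07}, and $\cU_0=R$; see \cite[\S\S3--4]{GHK15}. In every seed we have
\begin{equation}\label{eq:exch}
y_k\doteq\prod_jx_j^{\epsilon_{kj}},\qquad x_kx_k'\doteq(1+y_k)\prod_jx_j^{[-\epsilon_{kj}]_+},
\end{equation}
where $\doteq$ means equality up to a factor $u^m$.

The $\mathbf c$-vectors and the $\mathbf g$-vectors of any seed form bases. Hence a change of initial seed only rescales the cluster variables by units and relabels the degrees, and we may take any seed as the initial one. By \eqref{eq:exch} and the formula for $e_i'$, the number $\langle\deg g,\kappa\rangle$ does not depend on this choice when $g$ is homogeneous and $\kappa\in K$. A prime divisor of $\Spec\cU$ meets the torus of a given cluster or that of one of its neighbors. In particular, at most one variable of each cluster vanishes on it.

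Extend the Poisson bracket by $\{x^a,z^m\}=\langle a,m\rangle x^az^m$ and $\{x_i,x_j\}=0$. Then $y_k$ commutes with all $u^m$ and with $x_j$ for $j\neq k$. By \eqref{eq:exch} the neighboring clusters are log-canonical, so $\cU$ is a graded Poisson algebra. For homogeneous $g$ and $\kappa\in K$,
\begin{equation}\label{eq:ham}
\{g,z^\kappa\}=\langle\deg g,\kappa\rangle\,g\,z^\kappa .
\end{equation}

\subsection{Donaldson-Thomas transformations.}

We say that $\DT$ \emph{is cluster} if there is a seed $\s^\dagger$ whose cluster variables, suitably labelled, satisfy $\deg x_i^\dagger=-\deg x_i$. In that case $\DT$ is the cluster transformation $y_i\mapsto y_i^\dagger$ \cite{GS18}, and it acts on $K$ by $-1$. The products
\[
F_i=x_ix_i^\dagger\in R
\]
are $F$-polynomials, so they are polynomials in $y_1,\dots,y_n$ with constant term $1$ \cite{DWZ10}. Muller \cite[\S3]{Mu16} proved that the existence of $\s^\dagger$ is preserved by mutation and passes to full subquivers. It implies that the cluster complex lies in no half-space, so $\cU$ is finitely generated \cite[Theorem 0.12, Proposition 0.14]{GHKK18}.

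\medskip
\emph{From now on we assume that $\s$ is primitive and that $\DT$ is cluster.}

\begin{defn}
Fix a seed and $J\subset I$. A \emph{tropical solution on $J$} assigns real numbers $(\tau_k)_{k\in J}$ to each sequence of mutations in $J$, in such a way that a mutation at $k$ leaves $\tau_j$ unchanged for $j\neq k$, and
\[
\tau_k+\tau_k'=\min\Bigl(\sum_{j\in J}[\epsilon_{kj}]_+\tau_j,\ \sum_{j\in J}[-\epsilon_{kj}]_+\tau_j\Bigr).
\]
\end{defn}

The next lemma is the ``enough global monomials'' property of \cite{GHKK18}, applied to a subquiver.

\begin{lem}\label{lem:trop}
A tropical solution on $J$ with nonnegative values is zero.
\end{lem}

\begin{proof}
By Muller's theorems we may assume that $J=I$ and that the seed is $\s$. Take the monomial valuation with value $\tau_i$ on $x_i$ and value $0$ on all $u^m$. Cluster variables are subtraction-free expressions, so their valuations are the given solution. Hence $\tau_i+\tau_i^\dagger$ is the valuation of $F_i$. This is at most $0$, because $F_i$ has constant term $1$. So all $\tau_i$ vanish.
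\end{proof}

\section{The geometry of the fibers}

\subsection{Normality.}

Let $\cU_\phi$ be the quotient of $\cU$ by the elements $z^\kappa-\phi(\kappa)$, and let $R_\phi$ be its part of degree zero. Thus $V_\phi=\Spec R_\phi$.

\begin{prop}\label{prop:normal}
The ring $\cU$ is flat over $\CC[K]$. Each $\cU_\phi$ is a normal domain with rational singularities, and it embeds in $\CC[T_\phi][x_1^{\pm1},\dots,x_n^{\pm1}]$.
\end{prop}

\begin{proof}
Let $A=\Spec\cU$. The invariant volume forms of the cluster tori of $A$ agree up to sign, and they define a generator $\Omega_A$ of the canonical sheaf. Choose a splitting $N=N_1\oplus K$ and a basis $\kappa_1,\dots,\kappa_c$ of $K$. Put $h_b=z^{\kappa_b}-\phi(\kappa_b)$ and $H=\sum_b\dv h_b$.

For any seed, its cluster variables, the $u^m$ for $m$ in a basis of $N_1$, and the $h_b$ are coordinates on a torus $S$ birational to $A$. The form $\Omega_A/h_1\cdots h_c$ equals $\Omega_S$ up to a unit of $\cU$. Hence $(A,H)$ is log canonical, and every log canonical place $v$ is monomial on $S$. This holds for every seed. By \eqref{eq:exch}, $y_k$ is a unit times a nontrivial monomial in the cluster variables, so $v(1+y_k)=\min(0,v(y_k))$. Thus the numbers $v(x_k)$ form a nonnegative tropical solution, and they vanish by Lemma \ref{lem:trop}.

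So every log canonical center meets the open torus $\{x_1\cdots x_n\neq0\}\subset A$, on which $H$ has simple normal crossings. This means that $(A,H)$ is dlt. By \cite[Theorems 4.16 and 4.19]{Ko13} and \cite[Theorem 5.22]{KM98}, the variety $A$ has rational singularities, and each component of $\{h_1=\dots=h_c=0\}$ is a log canonical center which is normal and has rational singularities. Each component meets the torus, so there is only one, and it has codimension $c$. As $A$ is Cohen-Macaulay, the scheme-theoretic fiber is Cohen-Macaulay. It is generically reduced, hence reduced. Flatness follows because $A$ is Cohen-Macaulay and the fibers are equidimensional over a smooth base.
\end{proof}

For a nonzero homogeneous $f\in\cU$, put
\[
V(f)=\Spec\,\cU[f^{-1}]_0 .
\]
This variety is flat over $T_{K^*}$ and maps birationally to $V$. The map is an open embedding if $f$ has degree zero. If $f\neq0$ in $\cU_\phi$, the fiber $V(f)_\phi$ is a torus quotient of an open subset of $\Spec\cU_\phi$. So it is normal and has rational singularities \cite{Bo87}. No cluster variable is zero in $\cU_\phi$. Hence $V(F_1\cdots F_n)$, which is open in both $V$ and $T$, meets every fiber. In particular $V(f)_\phi$ has function field $L_\phi$.

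\subsection{Polytopes of lifts.}

Let $v$ be a discrete valuation of $L_\phi$ which is nonnegative on $R_\phi$. For $\lambda\in N_\RR$ and a nonzero homogeneous element $x^aF$ of $\cU_\phi$, put
\[
\lambda(x^aF)=\langle a,\lambda\rangle+v(F).
\]

\begin{defn}
We call $\lambda$ a \emph{lift} of $v$ if $\lambda(g)\geq0$ for all nonzero homogeneous $g\in\cU_\phi$. The set of lifts is denoted by $P_v$. For a valuation of $L$ which is nonnegative on $R$, we define $P_v$ in the same way, using $\cU$.
\end{defn}

The remarks that follow, and Lemma \ref{lem:lift}, apply in both cases. The set $P_v$ is cut out by the inequalities $\lambda(g)\geq0$ for finitely many homogeneous generators $g$. It is nonempty by Farkas' lemma, since $v$ is nonnegative on every product of generators of degree zero. It is bounded, since $0\leq\lambda(x_i)\leq v(F_i)$. So $P_v$ is a polytope, and the normal cone of a face is generated by the degrees of those generators $g$ for which $\lambda(g)$ vanishes on the face.

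A lift vanishes on the units $u^m$, which means that $v(z^m)=\{m,\lambda\}$. Hence $P_v$ lies in a translate of $K_\RR$. For any $\lambda$ vanishing on the $u^m$, the relations \eqref{eq:exch} give
\begin{equation}\label{eq:rec}
\lambda(x_k)+\lambda(x_k')=\min\Bigl(\sum_j[\epsilon_{kj}]_+\lambda(x_j),\ \sum_j[-\epsilon_{kj}]_+\lambda(x_j)\Bigr)+[v(1+y_k)]_+ .
\end{equation}
We say that $v$ is \emph{resonant at $k$} in a given seed if $v(1+y_k)>0$.

\begin{lem}\label{lem:lift}
(1) If $v$ is not resonant in any seed, then $P_v=\{0\}$.

(2) If $P_v=\{0\}$, then $v$ is centered on a common open subset of $V$ and $T$.
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:rec} and Lemma \ref{lem:trop}. In part (2) the normal cone is all of $M_\RR$. So some power of $x_1\cdots x_n$ can be multiplied by generators on which the zero lift vanishes, to give an element $f$ of degree zero. Then $v(f)=0$, and $V(f)$ is open in both $V$ and $T$.
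\end{proof}

\begin{lem}\label{lem:small}
The prime divisors of $V$ are exactly $E_1,\dots,E_n$ and the prime divisors of $T$.
\end{lem}

\begin{proof}
The ring $R$ is the intersection of the corresponding valuation rings, so $V$ has no other prime divisors. We must show that none of these is contracted. After a mutation, it suffices to treat a prime divisor $v$ of $T$. Then $0\in P_v$, so any lift $\lambda=\sum\lambda_ie_i$ lies in $K_\RR$ and satisfies $0\leq\lambda_i\leq v(F_i)$. At most one $x_i^\dagger$ vanishes on the divisor of $\Spec\cU$ lying over $v$. So at most one $v(F_i)$ is nonzero. Since no $e_i$ lies in $K$, we get $\lambda=0$, and Lemma \ref{lem:lift} applies.
\end{proof}

It follows that $\Omega$ generates the canonical sheaf of $V$, and that
\[
\cU_a=\Gamma\bigl(V,\mathcal O(\textstyle\sum a_iE_i)\bigr),\qquad \Hom(\Cl V,\RR)=K_\RR .
\]
The units of $R$ are the scalar multiples of the $z^\kappa$ with $\kappa\in K$, so the fibration of $V$ is intrinsic. A homogeneous $f\in\cU$ has an effective divisor on $V$, and the prime divisors of $V(f)$ are the prime divisors of $V$ not contained in it. Hence also $\cU[f^{-1}]_a=\Gamma(V(f),\mathcal O(\sum a_iE_i))$.

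\subsection{Symplectic singularities.}

A normal variety has \emph{symplectic singularities} if its smooth locus has a symplectic form which extends to a regular form on a resolution \cite{Be00}. By \cite[Theorem 6]{Na01}, the extension exists whenever the variety is Gorenstein with rational singularities.

\begin{prop}\label{prop:sympl}
Every nonempty fiber $V(f)_\phi$, and in particular every $V_\phi$, has symplectic singularities with respect to $\omega_\phi$.
\end{prop}

\begin{proof}
The Poisson bivector is regular on the smooth locus, and its Pfaffian is inverse to $\Omega_\phi$ up to a constant. Suppose that $\Omega_\phi$ has a pole along a prime divisor of $V(f)_\phi$. The corresponding valuation $v$ is monomial on the torus $T_\phi$ of every seed, so it is never resonant. By Lemma \ref{lem:lift} we have $v(z^m)=0$ for all $m$, which is absurd for a nontrivial monomial valuation. So the bivector is nondegenerate on the smooth locus, and the canonical class is trivial. The singularities are rational, so Namikawa's criterion applies.
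\end{proof}

A \emph{crepant divisor} over $V_\phi$ is a divisorial valuation $v$ of $L_\phi$ which is nonnegative on $R_\phi$ and satisfies $\ord_v\Omega_\phi=0$. The form $\omega_\phi$ is regular and nondegenerate along it. It is \emph{exceptional} if its center has codimension at least $2$. There are finitely many exceptional crepant divisors, and $V_\phi$ is terminal if and only if there are none.

The following computation is a version of the description of log symplectic toric models in \cite{HK18}.

\begin{lem}\label{lem:shape}
Let $v$ be a divisorial valuation of $L_\phi$ along which $\omega_\phi$ is regular and nondegenerate. If $v$ is resonant at $k$, then $v=D_k^a$ for some $a\in\ZZ$. Conversely, $\Omega_\phi$ has order zero along each $D_k^a$. The same statements hold for the generic fiber.
\end{lem}

\begin{proof}
Complete $e_k$ to a basis $e_k,m_2,\dots,m_d$ of $N/K$. Let $S$ be the torus with coordinates $1+y_k,z^{m_2},\dots,z^{m_d}$. Up to a constant, $\Omega_\phi=y_k^{-1}(1+y_k)\Omega_S$. This proves the converse, since $D_k^a$ is monomial on $S$. If $v$ is resonant at $k$, then
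\[
0=\ord_v\Omega_\phi=v(1+y_k)+\ord_v\Omega_S\geq1-1 .
\]
So $v(1+y_k)=1$ and $v$ is monomial on $S$.

Write $v(z^m)=\{m,m_0\}$ with $m_0\in(N/K)_\QQ$. Up to a nonzero constant, the residue of $\omega_\phi$ along $v$ is the restriction of $d\log z^{m_0}$, and this must vanish. A nontrivial character of $S$ with valuation zero is not constant on the divisor. Hence $m_0=ae_k$ for some $a$, and $a$ is an integer because $w_k$ is primitive. Thus $v=D_k^a$.
\end{proof}

\begin{prop}\label{prop:general}
For general $\phi$, the fiber $V_\phi$ is terminal.
\end{prop}

\begin{proof}
Suppose not. Then a resolution of $V$ has an exceptional divisor which dominates $T_{K^*}$ and cuts out crepant divisors over general fibers. Let $v$ be its valuation on $L$. By Proposition \ref{prop:sympl}, the relative symplectic form is regular and nondegenerate along $v$. If $v$ is never resonant, it is centered on the smooth locus of $V$ by Lemma \ref{lem:lift}. This is impossible for an exceptional divisor of discrepancy zero. So $v=D_k^a$ in some seed. After mutating at $k$ if necessary, $a\geq1$. Lemma \ref{lem:small} gives $a\geq2$.

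Since $E_k$ is a divisor of $V$, the residues of elements of $R$ along $E_k$ generate a field of transcendence degree $n-1$. The residues of the parts $F_{(0)}$ lie in a field of transcendence degree $n-2$. So there are $F\in R$ and $l\neq0$ with $l+\ord_{1+y_k}F_{(l)}=0$. Necessarily $l<0$. Then $v(F)\leq(a-1)l<0$, a contradiction.
\end{proof}

\subsection{Hamiltonian flows and integrality.}

\begin{lem}\label{lem:flow}
Let $f$ be a product of homogeneous elements of $\cU$ whose degrees span a subspace $H\subset M_\RR$. Let $T_H\subset T_{K^*}$ be the subtorus on which all characters in $K\cap H^\perp$ are trivial, and let $p\in V(f)_\phi$. For every $\phi'\in\phi\,T_H$ close enough to $\phi$, the analytic germ of $V(f)_\phi$ at $p$ is isomorphic to a germ of $V(f)_{\phi'}$.
\end{lem}

\begin{proof}
For each factor $g$ of $f$, the derivation $g^{-1}\{g,\cdot\}$ preserves $\cU[f^{-1}]_0$. By \eqref{eq:ham} it lifts the invariant vector field on $T_{K^*}$ defined by $\deg g$. These invariant vector fields span the Lie algebra of $T_H$. Composing the local holomorphic flows of the derivations gives the isomorphisms.
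\end{proof}

\begin{lem}\label{lem:unique}
Let $v$ be a crepant divisor over $V_\phi$, let $\lambda\in P_v$, and let $f$ be homogeneous with $\lambda(f)=0$. Then $v$ is centered on $V(f)_\phi$. If its center there is a divisor, then $\lambda\in N$, and $\lambda$ is the only lift vanishing on $f$.
\end{lem}

\begin{proof}
The lift $\lambda$ is nonnegative on the homogeneous elements of $\cU_\phi[f^{-1}]$, which proves the first claim. Suppose that the center is a divisor, with generic point $p$. The fiber is normal and the family is flat, so $V(f)$ is smooth at $p$. For any $a\in M$, the divisor $\sum a_iE_i$ is therefore principal near $p$. So there are elements $g=x^aG$ and $g'$ of $\cU[f^{-1}]$, of degrees $a$ and $-a$, such that $gg'$ is a unit at $p$. Then $\lambda(g)+\lambda(g')=0$, and both terms are nonnegative. Hence $\langle a,\lambda\rangle=-v(G|_{T_\phi})$. This is an integer which does not depend on $\lambda$.
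\end{proof}

\begin{prop}\label{prop:integral}
If $v$ is a crepant divisor over $V_\phi$, then the vertices of $P_v$ lie in $N$.
\end{prop}

\begin{proof}
Let $\lambda$ be a vertex, and let $f$ be the product of the generators $g$ with $\lambda(g)=0$. Their degrees span $M_\RR$. For general $\phi'$, the variety $V(f)_{\phi'}$ is birational and crepant over $V_{\phi'}$, so it is terminal by Proposition \ref{prop:general}. By Lemma \ref{lem:flow}, $V(f)_\phi$ is terminal as well. So the center of $v$ on it is a divisor, and Lemma \ref{lem:unique} applies.
\end{proof}

\subsection{Twin divisors.}

\begin{defn}\label{def:twin}
A \emph{twin divisor} at $\phi$ is a valuation of $L_\phi$ which, in some seed, has the form $D_k^1$ for an index $k$ having a twin $j$ with $\phi(e_j-e_k)=1$. The condition on $j$ says that $j\neq k$ and $y_j=y_k$ on $T_\phi$.
\end{defn}

We first follow the valuations $D_k^a$ through the other mutations.

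\begin{lem}\label{lem:track}
Let $v=D_k^a$ be a crepant divisor over $V_\phi$ with $a\geq1$, and mutate at $j\neq k$.

(1) If $v$ is not resonant at $j$, then $v=D_k^a$ in the new seed.

(2) If $v$ is resonant at $j$, then $w_j=\pm w_k$, and $v=D_k^{a\mp1}$ in the new seed.
\end{lem}

\begin{proof}
We have $v(y_j)=-a\epsilon_{kj}$. The ratio $y_k'/y_k$ is $(1+y_j^{-1})^{-\epsilon_{kj}}$ if $\epsilon_{kj}>0$, and $(1+y_j)^{-\epsilon_{kj}}$ otherwise. In both cases its residue along $v$ is $1$. So $v$ is resonant at $k$ in the new seed, and by Lemma \ref{lem:shape} it remains to compute $v(z'^{\,m})$. In case (1), formula \eqref{eq:mut} gives
\[
v(z'^{\,m})=a\langle w_k+[\epsilon_{kj}]_+w_j,m\rangle=a\langle w_k',m\rangle .
\]
In case (2) we have $v=D_j^b$ for some $b$, so $bw_j=aw_k$. Primitivity gives $w_j=\pm w_k$. Then $w_k'=w_k$, and $v(z'^{\,m})=\langle aw_k-w_j,m\rangle$.
\end{proof}

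The next proposition is the main step of the paper.

\begin{prop}\label{prop:key}
Let $v$ be a crepant divisor over $V_\phi$ which is not a twin divisor. Then $P_v$ consists of a single lift $\lambda$, and there is a seed in which $\lambda(x_i)=0$ for all $i$.
\end{prop}

\begin{proof}
In each seed, let $C$ be the set of $k$ such that $v=D_k^a$ for some $a\geq1$, and let $\eta_k\in\{0,1\}$ be the indicator function of $C$. For $k\in C$ we have $v(z^m)=a\langle w_k,m\rangle$. By primitivity, $a$ and $w_k$ are the same for all $k\in C$. For $j,k\in C$, the ratio $y_j/y_k$ is then constant on $T_\phi$, and it equals $1$ because both functions have residue $-1$. We make three observations.

\smallskip
(a) \emph{If $C$ is nonempty, then $a\geq|C|$.} Otherwise, mutate at $a-1$ elements of $C$. By Lemma \ref{lem:track}, $v$ becomes $D^1_k$ for each of the remaining elements $k$. There are at least two of these, so $v$ would be a twin divisor.

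(b) \emph{A mutation at $j$ does not change $\eta_k$ for $k\neq j$.} By Lemma \ref{lem:track}, $k$ can leave $C$ only if $j\in C$ and $a=1$, which (a) excludes. The same applies to the inverse mutation.

(c) \emph{For the mutation at $k$ we have $\eta_k+\eta_k'=[v(1+y_k)]_+\leq1$.} Both sides vanish if $v$ is not resonant at $k$. Otherwise $v=D_k^b$ for some $b$, and exactly one of $b$ and $1-b$ is positive.

\smallskip
Let $\lambda$ be a vertex of $P_v$. Suppose we are given a seed and a subset $J\subset I$ such that $\lambda(x_i)=0$ for $i\notin J$. We claim that
\[
\tau_k=\lambda(x_k)-\eta_k\qquad(k\in J)
\]
is a tropical solution on $J$. In view of \eqref{eq:rec}, (b) and (c), we must show that the minimum in \eqref{eq:rec} is unchanged when $\lambda(x_j)$ is replaced by $\tau_j$ for $j\in J$. This is clear if $C$ is empty. Otherwise $\epsilon=\epsilon_{kj}$ does not depend on $j\in C$, and the first sum in \eqref{eq:rec} minus the second equals $v(y_k)=a\epsilon$. The replacement fixes the smaller sum and lowers the larger one by $|C\cap J|\cdot|\epsilon|$. This is at most $a|\epsilon|$ by (a), which proves the claim.

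Now choose a seed in which $J=\{k\mid\lambda(x_k)\neq0\}$ has as few elements as possible. In all seeds reached from it by mutations in $J$, we have $\lambda(x_k)\neq0$ for $k\in J$. Proposition \ref{prop:integral} then gives $\lambda(x_k)\geq1$. So $\tau$ is nonnegative, and it vanishes by Lemma \ref{lem:trop}. For $k\in J$ this forces $\eta_k=\eta_k'=1$, contradicting (c). Hence $J$ is empty.

In this seed $v(z^m)=0$ for all $m$, so $C$ is empty too. Apply the claim with $J=I$. The solution $\tau$ vanishes in one seed, hence in all. So $\lambda(x_k)=\eta_k$ in every seed, and $P_v$ has only one vertex.
\end{proof}

For a seed and an index $k$, let $p_k$ be the number of indices $j$, including $k$ itself, such that $y_j=y_k$ on $T_\phi$.

\begin{thm}\label{thm:crepant}
(1) The exceptional crepant divisors over $V_\phi$ are exactly the twin divisors at $\phi$. In particular, $V_\phi$ is terminal if and only if $\Phi_\phi$ is empty.

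(2) In any seed, the crepant divisors over $V_\phi$ are the prime divisors of $T_\phi$ and the valuations $D_k^a$ with $1\leq a\leq p_k$.
\end{thm}

\begin{proof}
Let $F\in R$ and $l<0$. Since $E_j(F)\geq0$, the part $F_{(l)}$ with respect to $w_k$ is divisible by $(1+y_j)^{|l|}$ for each $j$ with $w_j=w_k$. These binomials are pairwise coprime in $\CC[N]$. So the restriction of $F_{(l)}$ to $T_\phi$ is divisible by $(1+y_k)^{p_k|l|}$. Hence $D_k^a$ is nonnegative on $R_\phi$ for $0\leq a\leq p_k$, and it is crepant by Lemma \ref{lem:shape}.

If $0<a<p_k$, then all parts $F_{(l)}$ with $l\neq0$ have positive valuation. So the residues of $R_\phi$ lie in a field of transcendence degree $\dim V_\phi-2$, and $D_k^a$ is exceptional. In particular, twin divisors are exceptional. No other crepant divisor is exceptional, by Proposition \ref{prop:key} and Lemma \ref{lem:lift}(2). This proves (1).

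Every crepant divisor appears in the list (2) of some seed, by Proposition \ref{prop:key} or by Definition \ref{def:twin}. So it suffices to show that the list of a seed is contained in the list of its mutation at $j$. A divisor of $T_\phi$ which is not resonant at $j$ remains a divisor of the new torus. For the other members not resonant at $j$, use Lemma \ref{lem:track}(1), and note that $y_i=y_k$ implies $y_i'=y_k'$ for $i,k\neq j$. The members resonant at $j$ are the $D_j^a$ with $-q_j\leq a\leq p_j$, where $q_j$ is the number of $i$ such that $y_i=y_j^{-1}$ on $T_\phi$. The mutation replaces $(a,p_j,q_j)$ by $(1-a,q_j+1,p_j-1)$, which preserves these inequalities.
\end{proof}

\section{The action of Weyl groups on cluster varieties}

Let $j,k$ be twins in some seed, and let $\alpha=e_j-e_k$. The cluster transformation $r_\alpha$ exchanges $y_j$ and $y_k$. In the coordinates of that seed it sends $z^m$ to $z^{m-(m_j-m_k)\alpha}$. So it acts on $K$ as a reflection, and it lies in $G_\phi$ when $\phi(\alpha)=1$. Let $W_\phi\subset G_\phi$ be the subgroup generated by all these transformations. It will follow from Theorem \ref{thm:weyl} that $r_\alpha$ depends only on $\alpha$.

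\subsection{Basic example: one pair of twins.}

Take $n=3$, $\epsilon_{12}=\epsilon_{32}=1$ and $\epsilon_{13}=0$. Then $K$ is generated by $\alpha=e_1-e_3$. The functions $y_1$, $y_3$, $p=y_2^{-1}$ and $q=y_2(1+y_1)(1+y_3)$ are regular on $V$, and the open subset $\{y_1\neq0\}$ is the threefold
\[
pq=(1+y_1)(1+y_3),\qquad y_1y_3\neq0 .
\]
It is fibered by $y_1/y_3$. Only the fiber over $e$ is singular, and it has one node. The twin divisor $v$ is the $(-2)$-curve over this node. The polytope $P_v$ is the segment from $e_1$ to $e_3$, and its endpoints correspond to the two small resolutions of the threefold. The reflection $r_\alpha$ is the identity on the singular fiber and exchanges the two endpoints.

\subsection{Edges and roots.}

\begin{prop}\label{prop:edges}
Let $v$ be a crepant divisor over $V_\phi$. Every edge of $P_v$ is parallel to an element of $\Phi_\phi$.
\end{prop}

\begin{proof}
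Let $\alpha\in K$ be a primitive vector along the edge. Let $f$ be the product of the generators $g$ for which $\lambda(g)$ vanishes on the edge. Their degrees span $H=\alpha^\perp$. More than one lift vanishes on $f$, so Lemma \ref{lem:unique} shows that $v$ is exceptional over $V(f)_\phi$. Thus $V(f)_\phi$ is not terminal.

By Lemma \ref{lem:flow}, neither is $V(f)_{\phi'}$ for any $\phi'\in\phi\,T_H$ near $\phi$. An exceptional crepant divisor over $V(f)_{\phi'}$ is also one over $V_{\phi'}$. So Theorem \ref{thm:crepant} gives $\beta\in\Phi$ with $\phi'(\beta)=1$. The set $\Phi$ is countable, so by Baire's theorem a single $\beta$ is trivial on all of $\phi\,T_H$. Then $\beta$ is a multiple of $\alpha$, and $\phi(\beta)=1$.
\end{proof}

To let $G_\phi$ act on the polytopes, we describe them intrinsically. Consider the Weil divisors on $V$ whose support does not contain $V_\phi$. Each has the form $Z=\sum a_iE_i+\dv F$, with $F$ invertible at the generic point of $T_\phi$. For $\lambda\in P_v$ put
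\[
\lambda(Z)=\langle a,\lambda\rangle+v(F|_{T_\phi}).
\]
This is well defined because $\lambda(u^m)=0$. It identifies $P_v$ with the set of additive real functions of such divisors which are nonnegative on effective divisors and send $\dv F$ to $v(F|_{T_\phi})$.

Hence each $\gamma\in G_\phi$ acts on $P_v$ by $(\gamma\lambda)(Z)=\lambda(\gamma^*Z)$. This map is affine. Its linear part is the action of $\gamma$ on $\Hom(\Cl V,\RR)=K_\RR$, which does not depend on $v$. For $r_\alpha$, which exchanges $E_j$ and $E_k$, the linear part is the reflection described above.

Let $\Sigma$ be the common refinement of the normal fans in $K_\RR^*$ of the polytopes $P_v$, where $v$ runs over the crepant divisors over $V_\phi$. By Proposition \ref{prop:key} and Theorem \ref{thm:crepant}, only finitely many of these polytopes have positive dimension. So $\Sigma$ is a finite complete fan, whose cones may contain lines, and $G_\phi$ preserves it.

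\begin{cor}\label{cor:trans}
The group $W_\phi$ acts transitively on the maximal cones of $\Sigma$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:edges}, the wall between two adjacent maximal cones lies in $\alpha^\perp$ for some $\alpha\in\Phi_\phi$. The reflection $r_\alpha$ preserves $\Sigma$ and fixes this wall pointwise, so it exchanges the two cones.
\end{proof}

\subsection{Automorphisms that are trivial on a fiber.}

An element $\nu\in K^\perp\subset M$ defines monomial valuations of both $L$ and $L_\phi$, which we also denote by $\nu$. For $F\in\CC[N]$ we have
\begin{equation}\label{eq:semi}
\nu(F)\leq\nu(F|_{T_\phi}).
\end{equation}

\begin{lem}\label{lem:newton}
For $\gamma\in G_\phi$ and $i\in I$, equality holds in \eqref{eq:semi} for $F=\gamma^*F_i$.
\end{lem}

\begin{proof}
First take $\gamma=1$. Choose $\lambda\in N_\RR$ with $\{\cdot,\lambda\}=\nu$. The valuation $\nu$ is monomial in every seed, so it is never resonant, either on $L$ or on $L_\phi$. By \eqref{eq:rec}, the values of $\lambda$ on cluster variables are the same in the two cases. Hence $\nu(F_i)=\nu(F_i|_{T_\phi})$.

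For general $\gamma$, the function $\gamma^*\Omega/\Omega$ is a unit of $R$, and $\gamma^*$ preserves the units. It follows that $\nu\mapsto\nu\circ\gamma^*$ permutes the monomial valuations with weights in $K^\perp$. Since $\gamma^*F_i$ and $F_i$ agree on $T_\phi$, inequality \eqref{eq:semi} gives
\[
\nu(\gamma^*F_i)\leq\nu(F_i|_{T_\phi})=\nu(F_i).
\]
Apply this to $\gamma^{-1}$ and the valuation $\nu\circ\gamma^*$. We obtain $\nu(F_i)\leq\nu(\gamma^*F_i)$, so equality holds.
\end{proof}

\begin{thm}\label{thm:weyl}
For every $\phi$ we have $G_\phi=W_\phi$. This group is finite and acts faithfully on $K$. The set $\Phi_\phi$ is a finite reduced root system in its span, with Weyl group $W_\phi$.
\end{thm}

\begin{proof}
Choose a generic $\chi\in M_\RR$ with $\langle\chi,e_i\rangle>0$ for all $i$. Let $\sigma$ be the maximal cone of $\Sigma$ containing its image. We show that an element $\gamma\in G_\phi$ which preserves $\sigma$ is a permutation of the $y_i$.

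\emph{Step 1: restriction to the fiber.} Let $v$ be a prime divisor of $T_\phi$. Then $0\in P_v$, and all lifts have nonnegative coordinates. So $0$ is the vertex of $P_v$ at which $\chi$ is minimal, and $\gamma$ fixes it. Write
\[
\gamma^*E_i=\sum_jb_{ij}E_j+\dv Q_i .
\]
As $\gamma^*E_i$ is effective, $Q_i\in\CC[N]$. Evaluating the zero lift on this divisor gives $v(Q_i|_{T_\phi})=0$. This holds for every prime divisor $v$ of $T_\phi$, so $Q_i|_{T_\phi}$ is a scalar multiple of a monomial. After changing the $b_{ij}$, we may assume that $Q_i|_{T_\phi}=1$. Restriction to $T_\phi$ does not decrease the valuation \eqref{eq:D}. Hence $-b_{ij}\leq E_j(Q_i)\leq0$, and all $b_{ij}$ are nonnegative.

In the same way, $\gamma^{-1}$ gives a nonnegative integer matrix $b'$. Composing, we get $E_i=\sum_j(b'b)_{ij}E_j+\dv Q$ for a rational function $Q$ with $Q|_{T_\phi}=1$. This function is invertible on $T$ and constant on $T_\phi$, so it is a scalar multiple of some $z^\kappa$ with $\kappa\in K$. Thus $\dv Q=0$ and $b'b=1$. A nonnegative integer matrix with a nonnegative integer inverse is a permutation matrix. So there is a permutation $\pi$ such that
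\[
\gamma^*E_i=E_{\pi(i)}+\dv Q_i .
\]

\emph{Step 2: passage to the family.} We have $\dv F_i\geq E_i$, so $\gamma^*F_i=Q_iQ_i'$ for some $Q_i'\in\CC[N]$. Both factors satisfy \eqref{eq:semi}, and by Lemma \ref{lem:newton} equality holds for their product. Hence $\nu(Q_i)=\nu(Q_i|_{T_\phi})=0$ for all $\nu\in K^\perp$. This means that $Q_i\in\CC[K]$, so $\dv Q_i$ is effective. Since $\gamma^*E_i$ is prime, $\gamma^*E_i=E_{\pi(i)}$.

\emph{Step 3: identification of $\gamma$.} By Step 2 and Lemma \ref{lem:small}, $\gamma^*$ preserves $\CC[N]$. So $\gamma^*y_i$ is a scalar multiple of a primitive monomial, and $E_{\pi(i)}(1+\gamma^*y_i)>0$. By \eqref{eq:D}, $\gamma^*y_i=y_{\pi(i)}^{\pm1}$. The monomial $\gamma^*z^m/z^m$ restricts to $1$ on $T_\phi$, so $\gamma^*$ fixes $\dv z^m=\sum\langle w_i,m\rangle E_i$. Thus $w_{\pi(i)}=w_i$. Since $\gamma^*y_i=y_i$ on $T_\phi$, the sign is $+$, and $y_{\pi(i)}=y_i$ on $T_\phi$. So $\gamma$ is a product of transpositions of twins with differences in $\Phi_\phi$.

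Together with Corollary \ref{cor:trans}, this proves that $G_\phi=W_\phi$. The group is finite, because $\Sigma$ is finite and the stabilizer of $\sigma$ is finite. An element acting trivially on $K$ preserves $\sigma$, so it is a permutation $\pi$ of twins. It fixes each $e_i-e_{\pi(i)}\in K$, which forces $\pi=1$. So the action on $K$ is faithful.

Cluster transformations permute the seeds, so $W_\phi$ preserves $\Phi_\phi$. Each $\alpha\in\Phi_\phi$ is a primitive vector in the $(-1)$-eigenline of the reflection $r_\alpha$, and $r_\alpha(\kappa)-\kappa\in\ZZ\alpha$ for $\kappa\in K$. A finite linear group contains finitely many reflections, and each is determined by its $(-1)$-eigenline. Hence $\Phi_\phi$ is a finite reduced root system with Weyl group $W_\phi$.
\end{proof}

Since $\DT$ acts on $K$ by $-1$, it preserves $V_e$. The relation between $\DT$ and the Weyl group observed in \cite{Z19} can therefore be read off from this one fiber.

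\begin{cor}
An automorphism of $V$ which agrees on one fiber with a cluster transformation is a cluster transformation. The transformation $\DT$ has finite order if and only if its restriction to $V_e$ does. It lies in $W$ if and only if it is the identity on $V_e$. In that case $\Phi$ spans $K_\RR$, and $\DT$ is the longest element of $W$.
\end{cor}

\begin{proof}
Two automorphisms which agree on $V_\phi$ differ by an element of $G_\phi=W_\phi$, and $G_e=W$ is finite. For the last claim, an element of $W$ fixes the annihilator of $\Phi$ in $K_\RR^*$. If it acts by $-1$, this annihilator is zero and the element is the longest one.
\end{proof}

\subsection{Application to cluster structures.}

\begin{thm}\label{thm:structures}
Let $\s$ and $\s'$ be primitive seeds with cluster $\DT$, not assumed to be mutation equivalent, with tori $T$ and $T'$. Let $\gamma:V_{\s}\to V_{\s'}$ be an isomorphism. Suppose that for some $\phi$ the induced birational map $T_\phi\dashrightarrow T'_{\phi'}$ between fibers is an isomorphism. Then $\gamma=\psi\circ w$, where $w\in W_\phi$ and $\psi$ is induced by an isomorphism of quivers which may reverse some connected components. In particular, $\gamma$ identifies the two cluster atlases.
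\end{thm}

\begin{proof}
The fibrations are intrinsic, so $\gamma$ maps fibers to fibers. Identify $T_\phi$ with $T'_{\phi'}$ by $\gamma$. The two seeds then have the same crepant divisors not centered on this torus. By Theorem \ref{thm:crepant}(2), these are the $n$ valuations $D_k^a$ with $1\leq a\leq p_k$. Such a valuation determines $a$, the cocharacter $w_k$, and the pair of functions $y_k^{\pm1}$ on $T_\phi$. So after relabelling we have $w_i'=w_i$, and $y_i'=y_i^{s_i}$ on $T_\phi$ for some signs $s_i$.

Therefore $\epsilon'_{ij}=\langle w'_j,e'_i\rangle=s_i\epsilon_{ij}$. By skew-symmetry, $s_i$ is constant on each connected component of the quiver. Reversing the arrows of a component and inverting its coordinates commutes with mutation. So the formula $\psi^*y_i'=y_i^{s_i}$ defines an isomorphism $\psi:V_\s\to V_{\s'}$ which identifies the atlases. It agrees with $\gamma$ on $V_\phi$, and Theorem \ref{thm:weyl} gives $\psi^{-1}\gamma\in W_\phi$.
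\end{proof}

\begin{example}
The seeds of types $\mathbf D_n$ and $\mathbf E_n$ in \cite{Z19} are primitive, and their $\DT$ is cluster by the main theorem of that paper. Exchanging two twins exchanges two disjoint exceptional curves on the same boundary component, so it is the reflection in a root of the Looijenga pair. All simple roots but one are differences of twins in the initial seed. The remaining one is $e_a+e_b+e_c$, where $\epsilon_{ab}=\epsilon_{bc}=\epsilon_{ca}=1$, and it is a difference of twins after mutating at $a$ and then at $b$. So $W$ is the Weyl group of the pair. Theorem \ref{thm:weyl} shows that no other automorphism of the family is trivial on $V_e$.
\end{example}

\begin{example}\label{ex:sharp}
Let $\s$ come from a triangulation of a closed surface of genus at least $2$ with one puncture. This seed is primitive, and $\X_\s$ is birational to the moduli space of framed $\mathrm{PGL}_2$-local systems. The ring $R$ is spanned by trace functions multiplied by powers of the eigenvalue $\prod_iy_i$ at the puncture \cite[\S12]{FG06}. Changing the framing fixes the traces and inverts the eigenvalue, so it defines an element of $G_e$. It is not a cluster transformation, because every flip preserves $\prod_iy_i$; compare \cite{GS18}. Thus Theorem \ref{thm:weyl} fails without the assumption that $\DT$ is cluster.
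\end{example}

\end{document}
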